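# A Hodges–Lehmann Theorem for Universally Consistent Multivariate Rank Tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evaluating the energy statistic or distance covariance at optimal transport ranks gives tests that are exactly distribution-free and consistent against all fixed alternatives. We bound the efficiency that this substitution can lose, in every dimension $d\ge2$ and without any symmetry or shape assumption on the density. We study location shifts in the two-sample problem and common-factor alternatives in the independence problem. With a new choice of scores, based on a multivariate Student law, the overall (generalized-variance) Pitman efficiency of the rank energy test relative to the energy test exceeds $0.9$ at small levels, uniformly over densities. At every fixed level and power, its infimum over densities tends to $1$ as $d\to\infty$. The same statements hold for rank distance covariance, with $0.81$ in place of $0.9$. For the original tests of Deb and Sen, we show that the ordinary Pitman efficiency is bounded away from zero over all densities and all directions.

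## 1 Introduction

We are concerned with two problems for multivariate data.

**(I) Equality of distributions.** Decide whether independent samples $X_1,\dots,X_m$ and $Y_1,\dots,Y_n$ in $\mathbb R^d$ come from the same law.

**(II) Independence.** Given i.i.d. pairs $(X_i,Y_i)\in\mathbb R^{d_1}\times\mathbb R^{d_2}$, decide whether $X_1$ and $Y_1$ are independent.

The energy test [1, 22] and the distance covariance test [23] are standard omnibus procedures for these problems. We call them the *parent* tests. Deb and Sen [7] made both distribution-free by replacing the observations with the transport ranks of [4, 12]; see also [19]. They left the Pitman efficiency of the resulting tests as an open problem.

For linear rank statistics on the line, the answer is classical. Relative to the $t$-test, the Wilcoxon test has efficiency at least $0.864$ (Hodges and Lehmann [14]) and the normal scores test has efficiency at least $1$ (Chernoff and Savage [3]), whatever the density. Deb, Bhattacharya and Sen [6] proved multivariate versions for a rank analogue of Hotelling's test, over elliptical and independent-component families. Ding, Jiang, Li and Xue [8] recently obtained a distribution-uniform bound of $0.84$, tending to $1$ with the dimension, for transport rank regression relative to least squares.

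Those results concern linear statistics, which are not universally consistent. The consistent rank tests are known to have nontrivial power against root-$n$ alternatives at each given density [6, 20]. As noted in [6], their efficiency depends on the level and the power, which makes lower bounds difficult. A further obstacle is that the parent test has infinitely many null eigenvalues, all depending on the unknown density. We know of no earlier bound for these multivariate tests that is uniform in the density.

Our contributions are as follows.

**(i) A Hodges–Lehmann bound in every dimension.** With Student scores, the overall efficiency at small levels exceeds $0.9$ in problem (I) and $0.81$ in problem (II), uniformly over densities.

**(ii) A Chernoff–Savage bound in the limit of large dimension.** At each fixed level and power, the worst-case overall efficiency tends to $1$.

**(iii) A bound in every direction.** For these tests and for those of [7], the ordinary Pitman efficiency is at least a positive constant depending only on the dimensions, the level and the power.

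The main idea is that one Jacobian functional of the rank map controls the signal of the rank test, the signal of the parent test, and the leading null eigenvalues of the parent test. The functional cancels when the three bounds are combined.

Section 2 defines the tests and their efficiency. Section 3 states the analytic inequalities, Section 4 gives the efficiency theorems, and Section 5 discusses their limits. Proofs are in Appendices A and B, and quoted results are in Appendix C.

## 2 Multivariate ranks and local power

### 2.1 Preliminaries

All dimensions are at least $2$. We write $\langle x\rangle=(1+|x|^2)^{1/2}$, and $X'$ denotes an independent copy of $X$. Let $\mathcal F_d$ be the class of densities on $\mathbb R^d$ with finite first moment and finite Fisher information, that is, $\sqrt f\in H^1(\mathbb R^d)$. The location score is $s=-\nabla f/f$. The moment is needed only for the parent tests.

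Let $\mathcal H=L^2(\mathbb R^d;\mathbb C)$, regarded as a real Hilbert space. Let $k(x)\in\mathcal H$ be the function $\xi\mapsto (e^{i\xi\cdot x}-1)|\xi|^{-(d+1)/2}$, multiplied by the constant for which $\|k(x)-k(y)\|^2=2|x-y|$ [23, Lemma 1]. With $N=m+n$ and bars denoting sample means, the parent statistics are
$$
\frac{mn}{N}\big\|\overline{k(Y)}-\overline{k(X)}\big\|^2
\quad\text{and}\quad
\frac1n\Big\|\sum_{i=1}^n\big(k(X_i)-\overline{k(X)}\big)\otimes\big(k(Y_i)-\overline{k(Y)}\big)\Big\|^2. \tag{2.1}
$$

### 2.2 Definitions of the rank tests

**Definition 2.1 (Rank schemes).** A scheme consists of a reference density $\mu$ on an open set $\Omega$ and a score function $J:\Omega\to\mathbb R^d$. We use two schemes.

- In the *cube scheme* of [7], $\mu$ is uniform on $(0,1)^d$ and $J(v)=v$.
- In the *Student scheme*, $\Omega$ is the unit ball and
$$
\mu(v)=\frac{(1-|v|^2)^{d/2}}{Z},\qquad J(v)=\frac{v}{\sqrt{1-|v|^2}},\qquad Z=\frac{\pi^{d/2}\Gamma(d/2+1)}{\Gamma(d+1)}.
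$$

In the Student scheme, the inverse of $J$ is $\psi(x)=x/\langle x\rangle$, whose Jacobian determinant is $\langle x\rangle^{-d-2}$. Hence $J$ sends $\mu$ to
$$
\nu(x)=Z^{-1}\langle x\rangle^{-2d-2},
$$
a rescaled Student density with $d+2$ degrees of freedom.

For each sample size, fix a grid of that many distinct points in $\Omega$. We require that the empirical measure of the grid converge weakly to $\mu$, and that the grid average of $|J|$ converge to $\int|J|\mu$. Almost every i.i.d. sequence from $\mu$ qualifies.

The *empirical rank map* $\widehat R$ is the assignment of the data to the grid that minimizes the total squared distance. The *rank test* uses (2.1) with each observation $x$ replaced by $J(\widehat R(x))$. Ranks are computed from the pooled sample in (I), and from each margin separately in (II).

The *population rank map* of $f$ is the gradient $R=\nabla\varphi$ of a convex function that sends $f$ to $\mu$.

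### 2.3 Limiting power

Let $X\sim f\in\mathcal F_d$. Put $F=k$ for the parent test and $F=k\circ J\circ R$ for the rank test, and define
$$
\Lambda=\operatorname{Cov}F(X),\qquad Lh=\mathbb E\big[F(X)\,s(X)^\top h\big]. \tag{2.2}
$$

In problem (I), let $m/N$ have a limit in $(0,1)$. The alternative indexed by $h\in\mathbb R^d$ is $X_i\sim f$ and $Y_j\sim f(\cdot-h\sqrt{N/(mn)})$. Set $D=d$.

In problem (II), let $h\in\mathbb R^{d_1\times d_2}$ and $f_i\in\mathcal F_{d_i}$. We sample at $\theta=n^{-1/2}$ from any path through $f_1\otimes f_2$ that is differentiable in quadratic mean, with score of the form
$$
s_1(x)^\top h\,s_2(y)+a_1(x)+a_2(y).
$$
This is the form of the score in the smooth common-factor model $X=X_0+\sqrt\theta A$, $Y=Y_0+\sqrt\theta A'$, where the centered factors have cross-covariance $h$. Here we set $D=d_1d_2$, $\Lambda=\Lambda_1\otimes\Lambda_2$ and $L=L_1\otimes L_2$, with each factor given by (2.2).

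The next proposition collects facts that are essentially known [6, 7, 20]. Appendix A.1 gives a proof under our assumptions.

**Proposition 2.1.** *For absolutely continuous data, the rank tests are exactly distribution-free and consistent against all fixed alternatives. Under the local alternatives above, each parent or rank statistic converges in law to $\|G+Lh\|^2$, where $G$ is centered Gaussian with covariance $\Lambda$.*

Let $q_\alpha$ be the upper $\alpha$-quantile of $\|G\|^2$. The exact critical values of a rank test converge to $q_\alpha$, and we allow the parent test any calibration with the same property. The limiting power is then
$$
\pi(h)=\mathbb P(\|G+Lh\|^2>q_\alpha).
$$

### 2.4 Relative efficiency

Fix $0<\alpha<\beta<1$ and let $\mathcal C=\{h:\pi(h)\le\beta\}$. The function $1-\pi$ is even and log-concave, and $L$ is injective (Appendix A.3). Thus $\mathcal C$ is a symmetric convex body. Subscripts $P$ and $R$ will refer to the parent test and the rank test.

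**Definition 2.2.** Let $r(h)$ be the positive solution of $\pi(rh)=\beta$. The *Pitman efficiency in direction $h$* and the *overall efficiency* are
$$
\operatorname{ARE}_{\alpha,\beta}(h)=\Big(\frac{r_P(h)}{r_R(h)}\Big)^2,\qquad
e_{\alpha,\beta}=\Big(\frac{\operatorname{vol}\mathcal C_P}{\operatorname{vol}\mathcal C_R}\Big)^{2/D}.
$$

Thus $e_{\alpha,\beta}$ is the limiting ratio of sample sizes at which the two tests leave sets of alternatives of equal volume undetected. For two chi-squared tests it reduces to the usual generalized-variance efficiency.

**Remark 2.1 (Overall and directional efficiency).** If $H$ is uniform on $\mathcal C_P$, polar coordinates give $\mathbb E\operatorname{ARE}(H)^{-D/2}=e^{-D/2}$. By Markov's inequality,
$$
\mathbb P\big(\operatorname{ARE}(H)\le te\big)\le t^{D/2},\qquad 0<t<1.
$$

Suppose now that each density is invariant under an irreducible group of orthogonal matrices. This covers spherical laws and laws with i.i.d. symmetric coordinates. For the Student scheme and for the parent test, every matrix $L^*\Lambda^jL$ is then scalar. These matrices determine how $\pi$ depends on $h$, so $\operatorname{ARE}(h)=e$ for every $h$.

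## 3 Inequalities for the distance kernel

Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\Lambda$, and put
$$
M=L^*L,\qquad \sigma^2=\sum_j\lambda_j^2,\qquad \ell=\frac1D\sum_{j\le D}\lambda_j,\qquad \mathcal E=\frac{(\det M)^{1/D}}{\ell}.
$$
We call $\mathcal E$ the *efficacy*. This section concerns problem (I), so $D=d$.

### 3.1 The Student scheme

The Student law is useful because its leading null eigenfunctions can be found exactly. They turn out to be the coordinates of the rank itself. The following lemma is proved in Appendix A.2.

**Lemma 3.1.** *Let $W\sim\nu$ and*
$$
\lambda_*=\frac{\pi^{d/2}\,\Gamma((d+1)/2)}{(2d+1)\,Z\,\Gamma(d+1/2)}.
$$
*Then $-\mathbb E[\,|x-W|\,\psi(W)]=\lambda_*\psi(x)$ for all $x$. For the Student scheme,*
$$
\lambda_1=\dots=\lambda_d=\lambda_*\qquad\text{and}\qquad\sigma_R^2\le(d+2)\lambda_*^2.
$$

The functional that links the two tests is
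$$
b=\mathbb E\Big[\Big(\frac{f(X)}{\mu(R(X))}\Big)^{1/d}\Big].
$$
The variable $V=1-|R(X)|^2$ has the $\mathrm{Beta}(d/2+1,d/2)$ law for every $f$. Its moments are
$$
\rho(t)=\mathbb EV^t=\frac{\Gamma(d/2+1+t)\,\Gamma(d+1)}{\Gamma(d/2+1)\,\Gamma(d+1+t)}.
$$
For $r>0$, put $a=d/(d+1+r)$ and
$$
A_d(r)=\frac{a(1+a)^{-1-1/a}}{\big[\rho(r)\,\rho(d/(2r))^{r}\big]^{1/d}}.
$$

**Lemma 3.2.** *For the Student scheme, every $f\in\mathcal F_d$ and every $r>0$, we have $0<b<\infty$ and:*

*(a)* $\mathcal E_R\ge2(d+1)\,b^2$;

*(b)* $\operatorname{tr}M_P\le\frac12(4d^2-1)\,2^{1/d}\rho(1)^{1/2}\lambda_*\,b$;

*(c)* $d\,\ell_P\ge2(d+1)\lambda_*A_d(r)/b$.

The proof is in Appendix A.4. Part (a) uses the Jacobian argument familiar from transport proofs of Sobolev inequalities [5]. Part (b) uses Lieb's sharp Hardy–Littlewood–Sobolev inequality [16]. Part (c) adapts the centered test functions of Szegő, Weinberger and Hersch [21, 24, 13].

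Combining the three parts eliminates $b$ (Appendix A.5).

**Theorem 3.1.** *For the Student scheme and every $f\in\mathcal F_d$,*
$$
\mathcal E_R\ge c_d\,\mathcal E_P,\qquad\text{where}\quad c_d=\frac{8(d+1)^2}{(4d^2-1)\,2^{1/d}\rho(1)^{1/2}}\ \sup_{r>0}A_d(r).
$$
*Moreover, $0.9<c_d\le1$ for all $d\ge2$, and $c_d\to1$ as $d\to\infty$.*

### 3.2 A comparison in every direction

A different argument, given in Appendix A.6, compares the two tests in the positive semidefinite order.

**Theorem 3.2.** *For either scheme there is $K_d<\infty$ such that, for every $f\in\mathcal F_d$,*
$$
M_P/\sigma_P\ \preceq\ K_d\,M_R/\sigma_R .
$$

## 4 Efficiency of the distribution-free tests

The theorems of this section are proved in Appendix A.7.

### 4.1 Two-sample testing

**Theorem 4.1.** *Consider the rank energy test with the Student scheme, relative to the energy test.*

*(a) For every $d\ge2$ and $\beta\in(0,1)$,*
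$$
\liminf_{\alpha\downarrow0}\ \inf_{f\in\mathcal F_d}e_{\alpha,\beta}\ \ge\ c_d\ >\ 0.9 .
$$

*(b) For every $0<\alpha<\beta<1$,*
$$
\lim_{d\to\infty}\ \inf_{f\in\mathcal F_d}e_{\alpha,\beta}=1 .
$$

*(c) For every $0<\alpha<\beta<1$, we have $\inf_{d\ge2}\inf_{f\in\mathcal F_d}e_{\alpha,\beta}>0$.*

Letting $\alpha\downarrow0$ is the customary way to compare quadratic tests [11]. In (a) the infimum is taken first, so one threshold for $\alpha$ serves all densities.

**Remark 4.1 (The gain is unbounded).** Take $f=N(0,\operatorname{diag}(1,\dots,1,\varepsilon^2))$ and let $\varepsilon\to0$. Then $b\ge Z^{1/d}\mathbb Ef(X)^{1/d}\asymp\varepsilon^{-1/d}$. Also $\operatorname{tr}M_P=O(\log(1/\varepsilon))$ by (A.5), and $\ell_P$ stays away from zero by (A.6). Lemma 3.2(a) and Lemma B.1(a) now give $e_{\alpha,\beta}\to\infty$.

### 4.2 Independence testing

**Theorem 4.2.** *For rank distance covariance with the Student scheme, relative to distance covariance, the three statements of Theorem 4.1 hold with the infima taken over $(f_1,f_2)\in\mathcal F_{d_1}\times\mathcal F_{d_2}$. The constant in (a) is $c_{d_1}c_{d_2}>0.81$, the limit in (b) is as $\min(d_1,d_2)\to\infty$, and (c) is uniform in both dimensions.*

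### 4.3 Directional efficiency

The last theorem covers the tests of [7] as originally proposed.

**Theorem 4.3.** *In either problem and for either scheme, there is $c>0$, depending only on $\alpha$, $\beta$ and the dimensions, such that $\operatorname{ARE}_{\alpha,\beta}(h)\ge c$ for all densities in the classes above and all $h\ne0$.*

**Remark 4.2 (Why Theorem 4.1 uses overall efficiency).** At a fixed level, the Student test has no dimension-free bound in every direction. Take $f=N(0,\operatorname{diag}(1,\varepsilon^2,\dots,\varepsilon^2))$, and let $h$ be the first coordinate vector. Then $h^\top M_Rh\le\lambda_*$ and $\sigma_R\ge\sqrt d\,\lambda_*$. For the parent test,
$$
\sigma_P\le\operatorname{tr}\Lambda_P=\mathbb E|X-X'|,\qquad h^\top M_Ph=-\mathbb E\big[(h\cdot X)(h\cdot X')\,|X-X'|\big].
$$
Both expectations converge to their positive univariate values as $\varepsilon\to0$. Lemma B.1(a) then gives $\operatorname{ARE}(h)\le C(\alpha,\beta)/\sqrt d$ for small $\varepsilon$.

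## 5 Discussion

Exact distribution-freeness and universal consistency can be obtained together at a small and uniformly bounded cost in overall efficiency.

The results have three limits. First, we do not obtain the Chernoff–Savage constant $1$ in a fixed dimension, and we do not claim that $c_d$ is optimal. No constant above $1$ is possible for the Student scheme, because the two tests have the same limit at $f=\nu$. Second, $0.9$ is a small-level constant; when both the level and the dimension are fixed, our lower bound is positive but is not evaluated. Third, the sample size tends to infinity before the dimension does. Transport rank tests can perform poorly when the dimension is large relative to the sample size [10].

## Appendix A: Proofs

### A.1 Proof of Proposition 2.1

The optimal assignment is almost surely unique. Under the null, exchangeability makes the ranks a uniform permutation of the grid, and the two permutations in (II) are independent. This gives distribution-freeness.

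Let $z_1,\dots,z_N$ be a sample being ranked, with limiting empirical law $f$. By (C1), the empirical law of $(z_i,\widehat R(z_i))$ converges almost surely to that of $(X,R(X))$. Since $R$ is continuous almost everywhere, the empirical law of $(J\widehat R(z_i),JR(z_i))$ converges to a law on the diagonal. The first absolute moments of both coordinates also converge. Uniform integrability therefore gives, for $\delta_i=k(J\widehat R(z_i))-k(JR(z_i))$,
$$
\frac1N\sum_i\|\delta_i\|^2=\frac2N\sum_i|J\widehat R(z_i)-JR(z_i)|\longrightarrow0\quad\text{a.s.} \tag{A.1}
$$

Under a fixed alternative, the rank statistic divided by $mn/N$, or by $n$, thus converges to the energy distance, or squared distance covariance, of the transformed laws. The limit is positive because $J\circ R$ is injective off a null set. Consistency follows from this and the null limit below.

Under the null in (I), condition on the unordered pooled sample. The contribution of the $\delta_i$ to the normalized difference of means has conditional second moment
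$$
\frac1{N-1}\sum_i\|\delta_i-\bar\delta\|^2\longrightarrow0 .
$$
In (II), condition on the two unordered margins. For centered arrays $u_i,v_i$ and a uniform permutation $\varpi$,
$$
\mathbb E\Big\|n^{-1/2}\sum_iu_i\otimes v_{\varpi(i)}\Big\|^2=\frac{\sum_i\|u_i\|^2\sum_i\|v_i\|^2}{n(n-1)}.
$$
By (A.1), we may replace $\widehat R$ by $R$ in one margin at a time. Contiguity extends both replacements to the local alternatives.

Since $\mathbb E\|F(X)\|^2<\infty$, the Hilbert space central limit theorem and Le Cam's third lemma give the limit $G+Lh$. In (II), the terms $a_1,a_2$ of the score contribute nothing, because both tensor factors are centered. ∎

### A.2 Proof of Lemma 3.1

Let $\mathsf K$ be the operator on $L^2(\nu)$ with kernel $-|x-y|$. For $g$ of mean zero, $\|\mathbb E[k(W)g(W)]\|^2=\langle g,\mathsf Kg\rangle$. So the nonzero eigenvalues of $\Lambda_R$ are those of the compression of $\mathsf K$ to mean-zero functions.

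As in [16], use the stereographic map $\omega(x)=(2x,1-|x|^2)/\langle x\rangle^2\in S^d$. It satisfies
$$
|\omega(x)-\omega(y)|=\frac{2|x-y|}{\langle x\rangle\langle y\rangle},\qquad d\omega=2^d\langle x\rangle^{-2d}dx.
$$
The substitution $\tilde g(\omega(x))=(2^dZ)^{-1/2}g(x)/\langle x\rangle$ is unitary from $L^2(\nu)$ onto $L^2(S^d)$. It turns $\mathsf K$ into the operator with kernel $-|\omega-\omega'|/(2^{d+1}Z)$. By (C4), the eigenvalue $\eta_j$ on harmonics of degree $j$ satisfies
$$
\eta_0=-(2d+1)\lambda_*,\qquad \eta_1=\lambda_*,\qquad \frac{\eta_{j+1}}{\eta_j}=\frac{j-1/2}{j+d+1/2}.
$$
Thus $\lambda_*$ is the largest eigenvalue, with multiplicity $d+1$, and $\eta_2=\lambda_*/(2d+3)$.

The harmonics $\omega_1,\dots,\omega_d$ correspond to multiples of $\psi_1,\dots,\psi_d$, which have mean zero. This proves the first two claims; the eigenfunction identity holds everywhere by continuity.

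Let $n_j$ be the multiplicity of $\eta_j$. The spherical kernel vanishes on the diagonal, and it becomes positive semidefinite when its constant component is removed. Mercer's theorem gives $\sum_{j\ge1}n_j\eta_j=-\eta_0$, so $\sum_{j\ge2}n_j\eta_j=d\lambda_*$. By the min–max principle,
$$
\sigma_R^2\le\sum_{j\ge1}n_j\eta_j^2\le(d+1)\lambda_*^2+\eta_2\,d\lambda_*\le(d+2)\lambda_*^2 .\qquad∎
$$

### A.3 Integration by parts

This subsection applies to both schemes. Since $\Omega$ is bounded, we may take $\varphi$ to be Lipschitz on $\mathbb R^d$. Put $B=\mathbb E[R(X)s(X)^\top]$. For mollifications $\varphi_\varepsilon$,
$$
\int f\,\nabla^2\varphi_\varepsilon=-\int\nabla\varphi_\varepsilon\,(\nabla f)^\top\longrightarrow B,
$$
because $\nabla f\in L^1$. Hence $B$ is symmetric. Fatou's lemma and (C2) give
$$
B\ \succeq\ \mathbb E\,\nabla^2\varphi(X)\ \succ\ 0. \tag{A.2}
$$

There are vectors $u_1,\dots,u_d\in\mathcal H$, depending only on the scheme, such that $\langle u_i,k(J(v))\rangle-v_i$ is constant on $\Omega$. For the Student scheme, take $u_i=\mathbb E[k(W)\psi_i(W)]/\lambda_*$ and use Lemma 3.1. For the cube, extend $v_i$ to a function in $C_c^\infty(\mathbb R^d)$ and use Fourier inversion. Since $(Bh)_i=\langle u_i,L_Rh\rangle$, we obtain
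$$
B^2\preceq\Big(\sum_i\|u_i\|^2\Big)M_R. \tag{A.3}
$$
In particular, $L_R$ is injective. So is $L_P$: if $L_Ph=0$, then the Fourier transform of $\partial_hf$ vanishes, which forces $h=0$.

Finally, let $w_\varepsilon(z)=(\varepsilon^2+|z|^2)^{1/2}$. We have
$$
h^\top M_Ph=\iint(|x|+|y|-|x-y|)\,\partial_hf(x)\,\partial_hf(y)\,dx\,dy .
$$
The integral converges absolutely, since the kernel lies between $0$ and $2\sqrt{|x||y|}$. The kernel is the uniform limit of $w_\varepsilon(x)+w_\varepsilon(y)-w_\varepsilon(x-y)$. This function is bounded in each variable separately and has bounded first and second derivatives. Integrating by parts in $x$ and then in $y$ yields
$$
h^\top M_Ph=\lim_{\varepsilon\downarrow0}\mathbb E\,\partial_h^2w_\varepsilon(X-X'). \tag{A.4}
$$

### A.4 Proof of Lemma 3.2

Write $U=(f(X)/\mu(R(X)))^{1/d}$. Then
$$
b=\mathbb EU,\qquad f(X)^{1/d}=Z^{-1/d}\,U\,V^{1/2}.
$$

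**(a)** By (C2), $U=(\det\nabla^2\varphi(X))^{1/d}$. The function $\det^{1/d}$ is increasing and concave on positive definite matrices, so (A.2) gives
$$
0<b\le(\det B)^{1/d}<\infty .
$$
Let $W=J(R(X))$ and $g(W)=\mathbb E[s(X)^\top h\mid W]$. Since $\psi(W)=R(X)$, we have $\mathbb E[g(W)\psi(W)]=Bh$. The functions $\psi_i$ are orthogonal in $L^2(\nu)$, each with squared norm $(1-\rho(1))/d=1/(2d+2)$. The form of $\mathsf K$ is nonnegative on mean-zero functions. Therefore
$$
h^\top M_Rh=\langle g,\mathsf Kg\rangle\ge2(d+1)\lambda_*|Bh|^2 .
$$
Take determinants and use $\ell_R=\lambda_*$.

**(b)** Let $p=d/(2d-1)\le2/3$. By (C3) and Hölder's inequality, with norms taken over the probability space,
$$
\mathbb E|X-X'|^{-1}\le H_d\|f(X)^{1/d}\|_p\le H_dZ^{-1/d}\|UV^{1/2}\|_{2/3}\le H_dZ^{-1/d}\,b\,\rho(1)^{1/2}.
$$
The Laplacian of $w_\varepsilon$ is at most $d/|z|$ and tends to $(d-1)/|z|$. By (A.4) and dominated convergence,
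$$
\operatorname{tr}M_P=(d-1)\,\mathbb E|X-X'|^{-1}. \tag{A.5}
$$
To simplify the constant, set
$$
Q=\frac{\Gamma((d-1)/2)\,\Gamma(d)}{\Gamma(d-1/2)\,\Gamma(d/2)}.
$$
Then $H_dZ^{-1/d}=2^{1/d}Q$ and $\lambda_*=2(d-1)Q/(4d^2-1)$, which gives (b).

**(c)** Fix $t>0$. Let $x_0$ minimize the finite coercive function $x\mapsto\mathbb E\langle(X-x)/t\rangle$, and put $\tilde X=(X-x_0)/t$. The first-order condition is $\mathbb E\psi(\tilde X)=0$. Define
$$
y_i=\int k(x_0+tw)\,\psi_i(w)\,\nu(w)\,dw\in\mathcal H,\qquad i\le d.
$$
By Lemma 3.1, these vectors are orthogonal, with $\|y_i\|^2=t\lambda_*/(2d+2)$. Moreover, $\langle y_i,k(X)\rangle$ equals $t\lambda_*\psi_i(\tilde X)$ plus a constant. Ky Fan's maximum principle gives
$$
d\,\ell_P\ \ge\ \sum_{i\le d}\frac{\operatorname{Var}\langle y_i,k(X)\rangle}{\|y_i\|^2}
=2(d+1)\lambda_*\,t\,\big(1-\mathbb E\langle\tilde X\rangle^{-2}\big). \tag{A.6}
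$$

It remains to bound the last expectation. We have the identity
$$
\langle\tilde X\rangle^{-2}=U^{a}\cdot\Big(\frac{\langle\tilde X\rangle^{-2(d+1+r)}}{Zf(X)}\Big)^{a/d}\cdot\big(V^{d/(2r)}\big)^{ra/d},
$$
and the three outer exponents sum to $1$. The middle fraction has expectation at most
$$
t^d\int\langle w\rangle^{-2r}\nu(w)\,dw=t^d\rho(r).
$$
Hölder's inequality now gives
$$
\mathbb E\langle\tilde X\rangle^{-2}\le(\kappa bt)^a,\qquad \kappa=\big[\rho(r)\,\rho(d/(2r))^r\big]^{1/d}.
$$
Substitute this into (A.6) and choose $t=(1+a)^{-1/a}/(\kappa b)$. ∎

### A.5 Proof of Theorem 3.1

By the arithmetic–geometric mean inequality, $\mathcal E_P\le\operatorname{tr}M_P/(d\,\ell_P)$. Lemma 3.2 therefore gives $\mathcal E_R\ge c_d\mathcal E_P$.

If $f=\nu$, then $R=\psi$, because $\psi$ is the gradient of the convex function $\langle x\rangle$. In that case $J\circ R$ is the identity, so $c_d\le1$.

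*The bound $c_d>0.9$.* Take $r=1$. Then
$$
a=\frac d{d+2},\qquad \rho(1)=\frac{d+2}{2d+2}=\frac1{1+a}.
$$
For $d=2$, substitution gives $c_2\ge8\sqrt3/15>0.92$.

For $d\ge3$, Stirling's formula and the convexity of its remainder (C5) give
$$
\rho(d/2)=\frac{\Gamma(d+1)^2}{\Gamma(d/2+1)\,\Gamma(3d/2+1)}\le\frac2{\sqrt3}\Big(\frac4{\sqrt{27}}\Big)^d .
$$
With $x=1/d$, this yields
$$
c_d\ \ge\ \sqrt{\frac{27}{32}}\ \frac{\sqrt{(1+x)(1+2x)}}{1-x^2/4}\ \Big(\frac{\sqrt3\,(1+2x)}{8(1+x)}\Big)^{x}.
$$
On taking logarithms, the coefficients of $\log(1+2x)$ and $\log(1+x)$ are $\frac12+x$ and $\frac12-x$, both positive. Use $\log(1+z)\ge2z/(2+z)$ and $-\log(1-z)\ge z$ to get
$$
\log c_d\ \ge\ \frac12\log\frac{27}{32}-\Big(\log\frac8{\sqrt3}-\frac32\Big)x-\frac{x^3(3-x)}{4(1+x)(2+x)} .
$$
The last fraction equals $1/126$ when $d=3$. For $d\ge4$ it is at most $3x^3/8<1/126$. Hence
$$
\log c_d\ge-0.0850-0.0101-0.0080>\log0.9 .
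$$

*The limit.* Take $r=\sqrt d$. Then $a\to1$, $\rho(1)\to1/2$ and $\rho(r)\le1$. Put $t=d/(2r)$ and $j=\lceil t\rceil$. By monotonicity of moments,
$$
\rho(t)^{r/d}=\rho(t)^{1/(2t)}\le\rho(j)^{1/(2j)}\le\Big(\frac{d/2+j}{d+j}\Big)^{1/2}\longrightarrow2^{-1/2}.
$$
Thus $\liminf A_d(\sqrt d)\ge\sqrt2/4$. The factor in front of the supremum in $c_d$ tends to $2\sqrt2$, so $c_d\to1$. ∎

### A.6 Proof of Theorem 3.2

We first show that there is a constant $\tau$, depending only on the scheme and on $d$, such that
$$
\mathbb E\,\nabla^2w(X-X')\preceq\tau B \tag{A.7}
$$
for every smooth, even, convex function $w$ with $|\nabla w|\le1$.

The conjugate $\varphi^*$ is finite on the convex set $\Omega$. Let $T_\varepsilon$ be the gradient of its mollification. For $x'\in\mathbb R^d$ and $0\le\chi\in C_c^\infty(\Omega)$,
$$
\int\chi\operatorname{tr}\big[\nabla^2w(T_\varepsilon-x')\nabla T_\varepsilon\big]=-\int\nabla\chi\cdot\nabla w(T_\varepsilon-x')\le\int|\nabla\chi| .
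$$
The integrand on the left is nonnegative. Multiplying $\mu$ by boundary cutoffs gives functions $\chi$ that converge to $\mu$ pointwise on $\Omega$, with $\int|\nabla\chi|$ bounded by some $\tau$. Two applications of Fatou's lemma, together with (C2), give
$$
\mathbb E\operatorname{tr}\big[\nabla^2w(X-x')\,\nabla^2\varphi(X)^{-1}\big]\le\tau .
$$

Fix $h\neq0$ and let $g(x)=h^\top\nabla^2\varphi(x)h$. By Cauchy–Schwarz, $\nabla^2\varphi(X)^{-1}\succeq hh^\top/g(X)$. Hence
$$
\mathbb E\big[\partial_h^2w(X-x')/g(X)\big]\le\tau\qquad\text{for every }x'.
$$
We finish as in Schur's test. Since $2\le g(X)/g(X')+g(X')/g(X)$ and $w$ is even,
$$
\mathbb E\,\partial_h^2w(X-X')\le\mathbb E\Big[\partial_h^2w(X-X')\frac{g(X')}{g(X)}\Big]\le\tau\,\mathbb Eg(X')\le\tau\,h^\top Bh .
$$
This proves (A.7). Together with (A.4), it gives $M_P\preceq\tau B$.

Next let $b_0$ be the smallest eigenvalue of $B$, with unit eigenvector $u$. Apply (A.7) to $w(z)=(t^2+(u\cdot z)^2)^{1/2}$, for which $\partial_u^2w\ge5^{-3/2}/t$ on $\{|z|\le2t\}$. For every $x_0$,
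$$
\mathbb P(|X-x_0|\le t)^2\le\mathbb P(|X-X'|\le2t)\le5^{3/2}\,t\,\tau b_0 .
$$
With $t=1/(48\tau b_0)$, we get $\mathbb P(|X-x_0|>t)\ge1/2$. The last factor in (A.6) is then at least $1/4$. That inequality involves only the parent test, so it applies under either scheme and gives
$$
\sigma_P\ge\ell_P\ge\frac{\lambda_*t}2=\frac{\lambda_*}{96\tau b_0}.
$$
Consequently,
$$
\frac{M_P}{\sigma_P}\preceq\frac{96\tau^2}{\lambda_*}\,b_0B\preceq\frac{96\tau^2}{\lambda_*}B^2 .
$$
Now use (A.3) and the fact that $\sigma_R$ does not depend on $f$. ∎

### A.7 Proofs of Theorems 4.1–4.3

In problem (II), we have $M=M_1\otimes M_2$, $\sigma=\sigma_1\sigma_2$ and $\ell\ge\ell_1\ell_2$. For the Student scheme the last inequality is an equality, by Lemma 3.1. Theorem 3.1 therefore gives $\mathcal E_R/\mathcal E_P\ge\bar c$, where $\bar c=c_d$ in (I) and $\bar c=c_{d_1}c_{d_2}$ in (II).

In both problems, the Student covariance $\Lambda_R$ is free of the densities, and its largest eigenvalue is $\ell_R$. The ratio $\sigma_R^2/(D\ell_R^2)$ lies in $[1,4]$ and tends to $1$ as the dimensions grow.

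The ellipsoid $\{h:h^\top Mh\le x\ell\}$ has volume $(x/\mathcal E)^{D/2}$ times that of the unit ball. We apply Lemma B.1 to both tests.

- Lemma B.1(b) gives $e_{\alpha,\beta}\ge\bar c\,(1-\varepsilon)/(1+\varepsilon)$ for all small $\alpha$, uniformly in the densities. This proves (a).
- Lemma B.1(c) gives $e_{\alpha,\beta}\ge2^{-2/D}\,\bar c\,(1-\varepsilon)/(1+\varepsilon)$ in all large dimensions. Also $e_{\alpha,\beta}=1$ when the densities equal $\nu$. This proves (b).
- Lemma B.1(a), with $\sigma_P\ge\sqrt D\,\ell_P$ and $\sigma_R\le2\sqrt D\,\ell_R$, gives $e_{\alpha,\beta}\ge\bar c\,\kappa_1/(2\kappa_2)$. This proves (c).

Finally, for either scheme, Lemma B.1(a) gives
$$
\operatorname{ARE}(h)\ge\frac{\kappa_1}{\kappa_2}\cdot\frac{h^\top M_Rh/\sigma_R}{h^\top M_Ph/\sigma_P}.
$$
Tensor products preserve the order between positive semidefinite matrices, so Theorem 4.3 follows from Theorem 3.2. ∎

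## Appendix B: Some general results on Gaussian quadratic forms

Let $\Lambda\ne0$ be any trace-class covariance, and let $L$ be any injective linear map from $\mathbb R^D$ into the same Hilbert space. Keep the notation of Sections 2 and 3, and put $\mathcal B(x)=\{h:h^\top Mh\le x\}$. The standard normal distribution function is $\Phi$.

**Lemma B.1.** *Let $0<\alpha<\beta<1$ and $0<\varepsilon<1$.*

*(a) There are $\kappa_1,\kappa_2>0$, depending only on $\alpha,\beta$, such that $\mathcal B(\kappa_1\sigma)\subset\mathcal C\subset\mathcal B(\kappa_2\sigma)$.*

*(b) If $\alpha$ is below a threshold depending only on $\beta,\varepsilon$, then*
$$
\mathcal B\big(2(1-\varepsilon)\lambda_1\log(1/\alpha)\big)\subset\mathcal C .
$$
*If $\alpha$ is below a threshold depending only on $\beta,\varepsilon,\Lambda$, then*
$$
\mathcal C\subset\mathcal B\big(2(1+\varepsilon)\lambda_1\log(1/\alpha)\big).
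$$

*(c) Let $\gamma=\Phi^{-1}(\beta)-\Phi^{-1}(\alpha)$. There are $D_0$ and $\delta>0$, depending only on $\alpha,\beta,\varepsilon$, such that for $D\ge D_0$,*
$$
\operatorname{vol}\mathcal C\ge\tfrac12\operatorname{vol}\mathcal B\big((1-\varepsilon)\gamma\sqrt{2D}\,\ell\big).
$$
*If also $\lambda_1=\ell$ and $\sigma^2\le(1+\delta)D\ell^2$, then $\mathcal C\subset\mathcal B\big((1+\varepsilon)\gamma\sqrt{2D}\,\ell\big)$.*

*Proof.* Write $S=\|G\|^2-\operatorname{tr}\Lambda=\sum_j\lambda_j(\zeta_j^2-1)$, where the $\zeta_j$ are independent standard normals. Put
$$
\Delta=q_\alpha-\operatorname{tr}\Lambda,\qquad x=\|Lh\|^2,\qquad N_h=2\langle G,Lh\rangle .
$$
Then $\pi(h)=\mathbb P(S+N_h+x>\Delta)$. The variables $S$ and $N_h$ are centered and uncorrelated, with
$$
\operatorname{Var}S=2\sigma^2,\qquad\operatorname{Var}N_h=4\langle Lh,\Lambda Lh\rangle\le4\lambda_1x .
$$
By Chebyshev's inequality, the quantity
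$$
\frac{2\sigma^2+4\sigma x}{(x-\Delta)^2} \tag{B.1}
$$
bounds $\pi(h)$ when $x<\Delta$, and bounds $1-\pi(h)$ when $x>\Delta$. By (C6),
$$
\mathbb P(S>\Delta-u\sigma)\le\alpha+C\sqrt u\qquad(u>0). \tag{B.2}
$$

**(a)** Since $\Delta\le\sigma\sqrt{2/\alpha}$, the second inclusion follows from (B.1). For the first, (B.2) and Markov's inequality give
$$
\pi(h)\le\alpha+C\sqrt u+\frac{x^2+4\sigma x}{u^2\sigma^2}.
$$
Choose $u$ small, and then choose $\kappa_1$ small.

**(b)** We first show that $\Delta/\sigma\to\infty$ as $\alpha\downarrow0$, uniformly in $\Lambda$. It suffices to bound $\mathbb P(S>K\sigma)$ away from zero for each $K>0$.

If $\lambda_1\le\eta\sigma$, with $\eta=\eta(K)$ small, such a bound follows from the Berry–Esseen theorem. Otherwise, note that the terms of $S$ with $j\ge2$ sum to at least $-2\sigma$ with probability at least $1/2$. Hence
$$
\mathbb P(S>K\sigma)\ge\tfrac12\,\mathbb P\big(\zeta_1^2>1+(K+2)/\eta\big).
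$$

The same observation gives $\Delta\ge\lambda_1(z^2-1)-2\sigma$, where $\mathbb P(\zeta_1^2>z^2)=2\alpha$. Since $\sigma=o(\Delta)$, we get, uniformly in $\Lambda$,
$$
\Delta\ge(2-o(1))\lambda_1\log(1/\alpha).
$$
In the other direction, (C7) gives $\Delta\le2\lambda_1\log(1/\alpha)+2\sigma\sqrt{\log(1/\alpha)}$. Both inclusions now follow from (B.1).

**(c)** Normalize $\ell=1$. Limits are as $D\to\infty$, uniformly in $(\Lambda,L)$. Put $x_-=(1-\varepsilon)\gamma\sqrt{2D}$.

If $H$ is uniform on $\mathcal B(x_-)$, then $LH$ is uniform on a $D$-dimensional ball of radius $\sqrt{x_-}$. Ky Fan's principle gives $\mathbb E\langle LH,\Lambda LH\rangle\le x_-$. So $\operatorname{Var}N_h\le8x_-=o(D)$ on at least half of $\mathcal B(x_-)$. For such $h$,
$$
\pi(h)\le\mathbb P(S>\Delta-y)+o(1),\qquad y=(1-\varepsilon/2)\gamma\sqrt{2D}.
$$
If $\sigma^2>KD$, where $K=K(\alpha,\beta)$ is large, then (B.2) bounds the last probability by $(\alpha+\beta)/2$.

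Suppose instead that $\sigma^2\le KD$. The eigenvalues exceeding $D^{1/4}$ then sum to at most $KD^{3/4}$. Hence the eigenvalues with $j\le D$ and $\lambda_j\le D^{1/4}$ sum to at least $D-KD^{3/4}$. By Cauchy–Schwarz, their contribution $S_1$ to $S$ has variance $v^2\ge(2-o(1))D$. By Berry–Esseen, $S_1/v$ is within $o(1)$ of $N(0,1)$ in Kolmogorov distance.

Condition on $S-S_1$. For $u\ge0$ the function $p\mapsto\Phi(\Phi^{-1}(p)+u)$ is concave, so Jensen's inequality gives
$$
\mathbb P(S>\Delta-y)\le\Phi\big(\Phi^{-1}(\alpha)+y/v\big)+o(1)\le\Phi\big(\Phi^{-1}(\beta)-\varepsilon\gamma/2\big)+o(1).
$$
In both cases $\pi(h)<\beta$ for large $D$. This proves the volume bound.

For the last assertion we have $\lambda_1=1$ and $D\le\sigma^2\le(1+\delta)D$. Thus $S/(\sqrt2\sigma)$ is asymptotically standard normal. On the boundary of $\mathcal B((1+\varepsilon)\gamma\sqrt{2D})$ we have $\operatorname{Var}N_h=o(D)$, so
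$$
\pi(h)\ge\Phi\Big(\Phi^{-1}(\alpha)+\frac{(1+\varepsilon)\gamma}{\sqrt{1+\delta}}\Big)-o(1).
$$
With $\delta=\varepsilon$, this exceeds $\beta$ for large $D$. Since $\mathcal C$ is convex and contains $0$, it lies inside the ellipsoid. ∎

## Appendix C: Auxiliary results

**(C1) Monotone transport [17].** Two absolutely continuous laws have exactly one coupling with cyclically monotone support. It is induced by the gradient of a convex function $\varphi$, and $\nabla\varphi^*$ is its almost everywhere inverse. Weak limits of couplings with cyclically monotone support again have cyclically monotone support.

**(C2) Jacobians [18, Section 4 and Appendix].** If $\nabla\varphi$ sends the density $f$ to the density $\mu$, then for $f$-almost every $x$ the Alexandrov Hessian $\nabla^2\varphi(x)$ is positive definite, and
$$
f(x)=\mu(\nabla\varphi(x))\det\nabla^2\varphi(x),\qquad\nabla^2\varphi^*(\nabla\varphi(x))=\nabla^2\varphi(x)^{-1}.
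$$
The Alexandrov Hessian of a convex function is the density of the absolutely continuous part of its distributional Hessian. Hessians of mollifications therefore converge to it almost everywhere.

**(C3) Hardy–Littlewood–Sobolev inequality [16].** For $d\ge2$ and $f\ge0$,
$$
\iint\frac{f(x)f(y)}{|x-y|}\,dx\,dy\le H_d\,\|f\|_{L^{2d/(2d-1)}(\mathbb R^d)}^2,\qquad
H_d=\sqrt\pi\,\frac{\Gamma((d-1)/2)}{\Gamma(d-1/2)}\Big(\frac{\Gamma(d)}{\Gamma(d/2)}\Big)^{1-1/d}.
$$

**(C4) Funk–Hecke eigenvalues (see [9]).** With respect to surface measure on $S^d$, the kernel $|\omega-\omega'|$ acts on harmonics of degree $j$ as multiplication by
$$
2^{d+1}\pi^{d/2}\,\frac{\Gamma((d+1)/2)\,\Gamma(j-1/2)}{\Gamma(-1/2)\,\Gamma(j+d+1/2)} .
$$

**(C5) Stirling's remainder.** By Binet's formula, the function $\log\Gamma(x+1)-(x+\frac12)\log x+x-\frac12\log2\pi$ is convex on $(0,\infty)$.

**(C6) Anti-concentration [2].** There is an absolute constant $C$ such that every nonzero polynomial $p$ of degree at most two in independent standard normals satisfies $\mathbb P(|p|\le u(\mathbb Ep^2)^{1/2})\le C\sqrt u$. The bound extends to nonzero $L^2$ limits of such polynomials.

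**(C7) Upper tails [15, Lemma 1].** For $S$ as in Appendix B and $u>0$, we have $\mathbb P(S\ge2\sigma\sqrt u+2\lambda_1u)\le e^{-u}$.
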